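\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\eop}{\hspace{1em}$\square$}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\ba}{\mathbf a}
\newcommand{\sI}{\mathcal I}
\newcommand{\sO}{\mathcal O}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\bI}{\mathbf I}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\dimv}{\underline\dim\,}

\begin{document}

\begin{center}
\large Invariant representations of quivers in arbitrary characteristic:\\
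the groups for which Kac's theorem holds
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hubery extended Kac's theorem to representations which are isomorphic to their twist by an admissible quiver automorphism, assuming that the characteristic of the field does not divide the order of the automorphism. We prove this result for all algebraically closed fields, all quivers and all automorphisms. More generally, we determine the finite groups for which it holds for every action by outer automorphisms of a path algebra. In characteristic $p$ they are exactly the extensions of a cyclic group by a normal $p$-subgroup.

Along the way we show that a species split by an arbitrary finite Galois extension has an indecomposable representation for each positive root.
\end{abstract}

MSC (2020): 16G20 (17B67 16S35).

\section{Introduction}

By Kac's theorem \cite{Kac1,Kac2}, the positive roots attached to a quiver $Q$ are the dimension vectors of its indecomposable representations over an algebraically closed field. Hubery \cite{Hub} found an analogue for symmetrisable root systems. He starts from an automorphism $\ba$ of $Q$ which is admissible, meaning that no arrow has both ends in one orbit, and considers the representations isomorphic to their twist by $\ba$. Those which are not a proper direct sum of two others of this kind are called ii-indecomposables. He proves that their dimension vectors are the positive roots of the folded graph $\Gamma$, provided that the characteristic does not divide the order of $\ba$. His proof depends on this proviso, since it needs the skew group algebra $kQ\#\langle\ba\rangle$ to be hereditary.

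Our aim is to remove the proviso, and to find out how far the cyclic group can be enlarged.

Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$ and $Q$ is a finite quiver, which may have loops and oriented cycles. Let $J$ be the arrow ideal of $kQ$, and let $\Out(kQ)$ be the group of algebra automorphisms preserving $J$, modulo the inner ones. By an \emph{action} of a group $G$ we mean a homomorphism $G\to\Out(kQ)$. This is what one needs in order to twist isomorphism classes, and it covers groups of quiver automorphisms and of graded algebra automorphisms. When $Q$ has no oriented cycles, $\Out(kQ)$ is the group of all $k$-linear autoequivalences of $\Rep(Q)$, up to isomorphism.

An action determines a folded graph $\Gamma$ and a set of positive roots $\Delta(\Gamma)_+$, defined in \S2. For an admissible action these are the positive roots of the symmetrisable Kac-Moody algebra $\mathfrak g(\Gamma)$. A finite group is \emph{cyclic modulo $p$} if it has a normal $p$-subgroup with cyclic quotient. (For $p=0$, the only $p$-group is the trivial group.)

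\begin{Thm}\label{Main}
Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p\geq0$.
\begin{enumerate}
\item For any action of $G$ on any $kQ$, the dimension vectors of the ii-indecomposables lie in $\Delta(\Gamma)_+$. Each positive real root $\alpha$ comes from exactly one ii-indecomposable up to isomorphism, and this has $\frac12(\alpha,\alpha)$ indecomposable summands.
\item If $G$ is cyclic modulo $p$, then for any action of $G$ on any $kQ$, every $\alpha\in\Delta(\Gamma)_+$ is the dimension vector of an ii-indecomposable.
\item If $G$ is not cyclic modulo $p$, then the conclusion of 2. fails for some admissible action of $G$ on a generalised Kronecker quiver.
\end{enumerate}
\end{Thm}

In particular the theorem of Kac holds for all $p$-groups in characteristic $p$. For a single automorphism no hypothesis remains, not even finiteness of the order.

\begin{Cor}\label{Single}
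Let $\ba$ be any automorphism of $kQ$ preserving $J$. Then the dimension vectors of the ii-indecomposables for $\langle\ba\rangle$ are precisely the elements of $\Delta(\Gamma)_+$, and the statement about real roots in Theorem \ref{Main} holds.
\end{Cor}

If the action lifts to $kQ$ itself, a larger class of groups can be treated for the indivisible roots, that is, those whose coordinates have highest common factor $1$.

\begin{Thm}\label{Linear}
The following are equivalent for a finite group $G$.
\begin{enumerate}
\item The commutator subgroup of $G$ is a $p$-group.
\item Whenever $G$ acts on a path algebra $kQ$ by automorphisms preserving $J$, every indivisible $\alpha\in\Delta(\Gamma)_+$ is the dimension vector of an ii-indecomposable.
\end{enumerate}
\end{Thm}

We do not know whether the word `indivisible' can be deleted here. By Theorem \ref{Main}, this is in doubt only for groups which are not cyclic modulo $p$.

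Part 1 of Theorem \ref{Main} is a routine extension of arguments of Hubery \cite{Hub} and of Hou and Yang \cite{HY}; the substance lies in Part 2. For admissible actions of abelian groups of invertible order, Hou and Yang obtain all the positive roots from indecomposable modules over the skew group algebra. For non-cyclic groups this is a different question, since such a module can restrict to a proper multiple of an ii-indecomposable (see \S7).

There is also a semilinear version of the problem, in which $G$ acts faithfully on the ground field. This is the representation theory of species. Kac's theorem for species is known over finite fields, by work of Hua and of Deng and Xiao \cite{DX} (see also \cite{Hub,DD}). Fei \cite{Fei} has recently proved it, in a much more precise form, for acyclic species over $k((t))$ in characteristic zero. In \S4 we prove the existence statement for every finite Galois extension. Like Fei, we use deformed preprojective algebras, whose relation to indecomposable representations goes back to Crawley-Boevey \cite{CB} and to Crawley-Boevey and Van den Bergh \cite{CBV}.

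The main theorem is deduced from the semilinear one. The groups which are cyclic modulo $p$ are the Galois groups over $k((t))$, and they act trivially on the residue field. We show in \S5 that an indecomposable representation of a species over $k((t))$ can be specialised repeatedly until it becomes constant, at which point it is an ii-indecomposable. Finding fixed points by specialisation is the idea behind the `going down' theorem of Koll\'ar and Szab\'o \cite[Appendix]{RY}. That theorem needs a complete variety, and our substitute for completeness is a lemma on lattices (\S3), modelled on arguments of Ribet \cite{Rib} and Langton \cite{Lan}. The positive results are assembled in \S6, and the counter-examples are given in \S7.

\section{Quivers With A Group Action}

Let $\sI$ be the vertex set of $Q$. The lattice $\bZ\sI$, with basis $e_i$, carries the symmetric form
$$(\alpha,\beta):=2\sum_i\alpha_i\beta_i-\sum_{\rho:i\to j}(\alpha_i\beta_j+\alpha_j\beta_i).$$
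The Weyl group $W(Q)$ is generated by the reflections $r_i:\alpha\mapsto\alpha-(\alpha,e_i)e_i$ at the loop-free vertices. The real roots are the images under $W(Q)$ of the corresponding $e_i$. The positive imaginary roots are the images of
$$F_Q:=\{\alpha>0\mid(\alpha,e_i)\leq0\textrm{ for all }i,\textrm{ supp}(\alpha)\textrm{ connected}\}.$$
Each root is positive or negative and has connected support. We write $\Delta(Q)_+$ for the set of positive roots. We need the following results from \cite{Kac1,Kac2}.

\begin{Thm}[Kac]\label{Kac}
Over an algebraically closed field,
\begin{enumerate}
\item there is an indecomposable of dimension vector $\beta$ if and only if $\beta\in\Delta(Q)_+$, and it is unique up to isomorphism if $\beta$ is real;
\item if $\beta\in F_Q$ is indivisible, then the indecomposables contain a dense open subset of the representation space $\Rep(Q,\beta)$.
\end{enumerate}
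\end{Thm}

Suppose that a group $G$ permutes $\sI$, preserving the number of arrows from one vertex to another. Let $\bI$ be the set of orbits, let $d_\bi$ be the size of the orbit $\bi$ and set $e_\bi:=\sum_{i\in\bi}e_i$. We identify $\bZ\bI$ with the fixed points of $G$ in $\bZ\sI$; this is the bijection called $f$ in \cite{Hub}. The graph $\Gamma$ has vertex set $\bI$ and is described by the matrix $b_{\bi\bj}:=(e_\bi,e_\bj)$. Distinct vertices $\bi,\bj$ are joined when $b_{\bi\bj}<0$.

Call an orbit $\bi$ admissible if no arrow has both ends in $\bi$. In this case $b_{\bi\bi}=2d_\bi$, and we have the element
$$s_\bi:=\prod_{i\in\bi}r_i\in W(Q),\qquad s_\bi(\gamma)=\gamma-\sum_{i\in\bi}(\gamma,e_i)e_i.$$
An orbit which is not admissible contains at least $d_\bi$ arrows, so $b_{\bi\bi}\leq0$. Therefore, for $0\leq\alpha\in\bZ\bI$ and $i\in\bi$,
\begin{equation}\label{neg}
(\alpha,e_\bi)=d_\bi(\alpha,e_i),\quad\textrm{and this is }\leq0\textrm{ if }\bi\textrm{ is not admissible.}
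\end{equation}

Let $W(\Gamma)$ be the group generated by the $s_\bi$. It commutes with $G$. The real roots of $\Gamma$ are the images under $W(\Gamma)$ of the $e_\bi$ with $\bi$ admissible. The positive imaginary roots are the images of
$$F_\Gamma:=\{0<\alpha\in\bZ\bI\mid(\alpha,e_\bi)\leq0\textrm{ for all }\bi,\textrm{ supp}(\alpha)\textrm{ connected in }\Gamma\}.$$
Together, the positive real and imaginary roots form $\Delta(\Gamma)_+$. If all orbits are admissible, these are the positive roots for the generalised Cartan matrix $(b_{\bi\bj}/d_\bi)$. Note that positive multiples of imaginary roots are again imaginary roots.

For $\beta\in\bZ\sI$ we write $\sigma(\beta)$ for the sum of the distinct vectors in the orbit of $\beta$. Then $\sigma(w\beta)=w\sigma(\beta)$ for $w\in W(\Gamma)$. The next lemma adapts Proposition 4 of \cite{Hub}.

\begin{Lem}\label{roots}
\begin{enumerate}
\item If $\beta\in\Delta(Q)_+$ then $\sigma(\beta)\in\Delta(\Gamma)_+$, and $\sigma(\beta)$ is imaginary if $\beta$ is.
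\item If $\alpha\in\Delta(\Gamma)_+$ is real, then the $\beta\in\Delta(Q)_+$ for which $\alpha$ is an integer multiple of $\sigma(\beta)$ form a single orbit. This consists of $\frac12(\alpha,\alpha)$ real roots, with sum $\alpha$.
\item Every $\alpha\in\Delta(\Gamma)_+$ has the form $m\sigma(\beta)$, where $\beta\in\Delta(Q)_+$ is indivisible, and either $m=1$ or $\beta$ is imaginary.
\end{enumerate}
\end{Lem}

\textit{Proof.} We use that a positive root of $Q$ supported on an admissible orbit $\bi$ is some $e_i$ with $i\in\bi$.

1. Let $\gamma$ have minimal height among the positive vectors in $W(\Gamma)\beta$. If some $s_\bi(\gamma)$ is negative, then $\gamma$ is supported on $\bi$. So $\beta$ is real and $\sigma(\gamma)=e_\bi$. Otherwise, minimality gives $(\gamma,e_\bi)\leq0$, and hence $(\sigma(\gamma),e_\bi)\leq0$, for all admissible $\bi$. Together with (\ref{neg}) this shows that $\sigma(\gamma)\in F_\Gamma$.

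2. Write $\alpha=we_\bi$. Then $\alpha=m\sigma(\beta)$ if and only if $e_\bi=m\sigma(w^{-1}\beta)$, that is, if and only if $m=1$ and $\beta=we_i$ for some $i\in\bi$. Also $\frac12(\alpha,\alpha)=d_\bi$.

3. By 2. we may assume that $\alpha=w\alpha'$ with $\alpha'\in F_\Gamma$. The connected components of the support of $\alpha'$ in $Q$ are permuted transitively by $G$. The restriction $\gamma$ of $\alpha'$ to one of them lies in $F_Q$ by (\ref{neg}), and $\sigma(\gamma)=\alpha'$. Write $\gamma=m\gamma_0$ with $\gamma_0$ indivisible, and take $\beta:=w\gamma_0$. \eop

\medskip
Now let $G\to\Out(kQ)$ be an action. Then $G$ permutes the primitive idempotents of $kQ/J$, and looking at $J/J^2$ we see that the numbers of arrows are preserved. For a representation $X$, the twist ${}^gX$ is obtained by letting $a\in kQ$ act as $g^{-1}(a)$; it is well-defined up to isomorphism. We have $\dimv{}^gX=g(\dimv X)$. (The rank of an idempotent of $kQ$ on $X$ depends only on its class modulo $J$, as one sees by multiplying all the arrows by a scalar and letting this scalar go to zero.)

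We call $X$ an ii-representation if ${}^gX\cong X$ for all $g$, and an ii-indecomposable if moreover it is non-zero and not the direct sum of two non-zero ii-representations. By the Krull-Remak-Schmidt Theorem, the ii-indecomposables are the direct sums over finite orbits of isomorphism classes of indecomposables. We use the same terms for modules over other algebras.

\begin{Prop}\label{easy}
Part 1 of Theorem \ref{Main} holds, even if $G$ is infinite.
\end{Prop}

\textit{Proof.} Let $X$ be the sum over the orbit of an indecomposable $Y$ of dimension vector $\beta$. Then $\dimv X=m\sigma(\beta)$, where $m$ is the index of the stabiliser of the class of $Y$ in the stabiliser of $\beta$. If $\beta$ is real then $m=1$, by Theorem \ref{Kac}. So $\dimv X\in\Delta(\Gamma)_+$ by Lemma \ref{roots}(1). The assertion about real roots follows from Lemma \ref{roots}(2) and Theorem \ref{Kac}. \eop

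\section{Lattices}

Let $\sO$ be a complete discrete valuation ring with uniformiser $\pi$, and let $A$ be an $\sO$-algebra. Let $M$ be a finite dimensional module for $A[\pi^{-1}]$. A lattice in $M$ is an $A$-submodule $L$ which is finitely generated over $\sO$ and spans $M$. Its reduction is $\bar L:=L/\pi L$.

For irreducible $M$, results like the following are familiar in connection with Ribet's lemma; see \cite{OW} for a recent account.

\begin{Lem}\label{lattice}
If $M$ is indecomposable and contains a lattice, then it contains a lattice with indecomposable reduction.
\end{Lem}

\textit{Proof.} Write $[X,Y]$ for the dimension of $\Hom(X,Y)$ over $\sO/\pi\sO$. If $0\to X_1\to Y\to X_2\to0$ does not split, then the identity of $X_2$ does not lift to $Y$, and so
\begin{equation}\label{drop}
[Y,Y]\leq[X_1,Y]+[X_2,Y]<[X_1\oplus X_2,X_1\oplus X_2].
\end{equation}

Choose a lattice $L$ with $[\bar L,\bar L]$ minimal, and suppose that $\bar L=X_1\oplus X_2$ with both summands non-zero. In a basis of $L$ lifting bases of $X_1$ and $X_2$, the action of $a\in A$ is given by a block matrix
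$$\begin{pmatrix}R_{11}(a)&R_{12}(a)\\R_{21}(a)&R_{22}(a)\end{pmatrix}.$$
Assume that $R_{12}$ and $R_{21}$ vanish modulo $\pi^n$, as they do for $n=1$. Conjugating by $\mathrm{diag}(\pi^{-n},1)$ gives another lattice. Its reduction is the extension of $X_2$ by $X_1$ with cocycle $\pi^{-n}R_{12}$, and this splits by (\ref{drop}) and minimality. The same applies with the indices interchanged. Thus there are matrices $U,V$ over $\sO$ such that, modulo $\pi$,
$$\pi^{-n}R_{12}(a)\equiv R_{11}(a)U-UR_{22}(a),\qquad\pi^{-n}R_{21}(a)\equiv R_{22}(a)V-VR_{11}(a)$$
for all $a$. After conjugating by $1+\pi^n\left(\begin{smallmatrix}0&U\\V&0\end{smallmatrix}\right)$, the off-diagonal blocks vanish modulo $\pi^{n+1}$.

The product of these changes of basis converges. In the limit the action is block diagonal, so $M$ is decomposable, a contradiction. \eop

\medskip
If a finite group $G$ acts on a ring $B$, an \emph{equivariant} $B$-module is a module for the skew group ring $B\#G$. We shall apply Lemma \ref{lattice} as follows. Let $G$ act on a complete discrete valuation ring $\sO_1$, faithfully on the residue field, and compatibly on an $\sO_1$-algebra $B$. Then $\sO_1$ is finite and unramified over $\sO:=\sO_1^G$, so the two rings have a common uniformiser. Taking $A:=B\#G$, we find that an indecomposable equivariant module which contains a lattice has an indecomposable equivariant reduction. The rank of any idempotent of $B$, and hence the dimension vector, is unchanged.

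\section{Representations of Species over Arbitrary Fields}

In this section $F/K$ is a finite Galois extension with group $G$, and $G$ acts on $Q$ by permuting the vertices and arrows. Thus $G$ acts semilinearly on $FQ$. By Galois descent, the equivariant $FQ$-modules correspond to modules over $(FQ)^G$, the tensor algebra of a $K$-species with graph $\Gamma$. Dimension vectors are taken over $F$. We often use Hilbert's Theorem 90, in the form that a semilinear representation of $G$ over $F$ has a basis of fixed vectors.

\begin{Thm}\label{species}
For every $\alpha\in\Delta(\Gamma)_+$ there is an indecomposable equivariant $FQ$-module of dimension vector $\alpha$ on which the arrow ideal acts nilpotently.
\end{Thm}

We first work in characteristic zero. For $\lambda\in F^\sI$, a module for the deformed preprojective algebra $\Pi^\lambda$ of \cite{CBH} is a representation of $Q$, together with a map $\rho^*$ in the opposite direction to each arrow $\rho$, such that
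$$\sum_{\rho\textrm{ ending at }i}\rho\rho^*-\sum_{\rho\textrm{ starting at }i}\rho^*\rho=\lambda_i\qquad\textrm{for all }i.$$
Taking traces shows that its dimension vector $\gamma$ satisfies $\lambda\cdot\gamma=0$. Let $Y$ be the scheme of $\Pi^\lambda$-modules of dimension vector $\beta$, and set $R:=\Rep(Q,\beta)$. The following hold over an algebraic closure of $F$ (\cite{CB}, \S3 and \S6).
\begin{enumerate}
\item[(a)] A point $x\in R$ lifts to $Y$ if and only if $\lambda\cdot\dimv x'=0$ for all direct summands $x'$ of $x$. The lifts then form an affine space of dimension $\dim\Ext^1(x,x)$.
\item[(b)] At a simple module, $Y$ is smooth of dimension $\dim R+1-\frac12(\beta,\beta)$.
\end{enumerate}

Let $H$ be a subgroup of $G$ fixing an indivisible vector $\beta$. We call $\lambda$ \emph{generic for $\beta$} if $h(\lambda_i)=\lambda_{h(i)}$ for all $h\in H$, and the only $\gamma\in\bZ\sI$ with $\lambda\cdot\gamma=0$ are the multiples of $\beta$, these all having this property. In this case every geometric point of $Y$ is simple, and its restriction to $Q$ is indecomposable by (a). Moreover, the semilinear action of $H$ on coordinates defines forms of $R$ and $Y$ over $F^H$, whose rational points are $H$-equivariant modules. By Hilbert's Theorem 90, every $H$-equivariant module of dimension vector $\beta$ arises in this way.

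\begin{Lem}\label{point}
Suppose that $F$ has characteristic zero, that $\beta\in\Delta(Q)_+$ is indivisible and fixed by $H$, and that $\lambda$ is generic for $\beta$. Then there is an $H$-equivariant $\Pi^\lambda$-module of dimension vector $\beta$.
\end{Lem}

\textit{Proof.} We use induction on the height of $\beta$. If $\beta=e_i$, then $\lambda_i=0$ and we take all maps to be zero. Suppose that $\beta\in F_Q$. The $F^H$-form of $R$ is a vector space over an infinite field, so by Theorem \ref{Kac} it has a rational point which is absolutely indecomposable. By (a), the lifts of this point form a non-empty affine space defined over $F^H$, and so one of them is rational.

In the remaining case, $\beta$ is not one of the $e_i$ and $(\beta,e_i)>0$ for some $i$. By (\ref{neg}), the $H$-orbit $\bi$ of $i$ is admissible. So $\beta':=s_\bi(\beta)$ is an $H$-fixed indivisible positive root of smaller height. Define $\lambda'$ by $\lambda'\cdot\gamma=\lambda\cdot s_\bi(\gamma)$. This is generic for $\beta'$, so there is an equivariant $\Pi^{\lambda'}$-module $V$ of dimension vector $\beta'$. Also $\lambda'_i=-\lambda_i\neq0$ for $i\in\bi$.

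We apply the reflection functors of \cite{CBH} at all vertices of $\bi$. Using the substitution $\rho\mapsto\rho^*$, $\rho^*\mapsto-\rho$ on an $H$-stable set of arrows, we may assume that no arrow starts in $\bi$. For $i\in\bi$, the arrows ending at $i$ and their opposites give maps
$$u_i:\bigoplus_{\rho:j\to i}V_j\to V_i,\qquad v_i:V_i\to\bigoplus_{\rho:j\to i}V_j,\qquad u_iv_i=\lambda'_i.$$
Replace $V_i$ by $\ker u_i$, replace $v_i$ by the inclusion, and replace $u_i$ by $v_iu_i-\lambda'_i$. The result is a $\Pi^\lambda$-module of dimension vector $\beta$. The construction involves no choices, so it is compatible with the action of $H$. \eop

\begin{Lem}\label{char0}
Suppose that $K$ is a complete discretely valued field of characteristic zero and that $F/K$ is unramified. Then each $\alpha\in\Delta(\Gamma)_+$ is the dimension vector of an indecomposable equivariant $FQ$-module.
\end{Lem}

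\textit{Proof.} Write $\alpha=m\sigma(\beta)$ as in Lemma \ref{roots}(3). Let $H$ be the stabiliser of $\beta$ and put $K_1:=F^H$. The vectors $\lambda$ with $h(\lambda_i)=\lambda_{h(i)}$ and $\lambda\cdot\beta=0$ form a $K_1$-vector space which spans the hyperplane $\beta^\perp\subset F^\sI$. The non-generic ones lie in countably many proper subspaces. Since $K_1$ is uncountable, we can choose $\lambda$ generic. Then $Y$ is a smooth affine $K_1$-variety, and it has a rational point by Lemma \ref{point}.

Let $\pi$ be a uniformiser of $K$, and set $K_2:=K_1(\pi^{1/m})$ and $F_2:=F(\pi^{1/m})=F\otimes_{K_1}K_2$. We claim that $Y$ has a $K_2$-point whose $m$ conjugates over $K_1$ restrict to pairwise non-isomorphic representations of $Q$.

This is clear for $m=1$. If $m>1$ then $\beta$ is imaginary, so $\dim Y>\dim R$ by (b). On the other hand, the orbit of $x\in R$ has codimension $\dim\Ext^1(x,x)$. Hence by (a), the points of $Y$ lying over any one orbit form a set of dimension at most $\dim R$. It follows that the $m$-tuples in which two entries have isomorphic restrictions form a constructible subset of $Y^m$ of smaller dimension. Now $Y^m$ is the base change to $\bar K$ of the Weil restriction from $K_2$ to $K_1$ of $Y_{K_2}$. This Weil restriction is smooth and has a rational point. Since $K_1$ is complete, the implicit function theorem shows that its rational points are Zariski dense in some component. This proves the claim.

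Such a point gives an $H$-equivariant $F_2Q$-module $X$. Regard $X$ as an $FQ$-module and induce it to $G$, obtaining an equivariant module
$$M=\bigoplus_{g\in G/H}gX$$
of dimension vector $\alpha$. Over $\bar F$, each $gX$ is the sum of $m$ pairwise non-isomorphic indecomposables of dimension vector $g(\beta)$. Thus $M\otimes\bar F$ is the sum of $m[G:H]$ pairwise non-isomorphic indecomposables. Putting $E:=\End_{FQ}(M)$, so that $E=E^G\otimes_KF$, we deduce that
$$\dim_K(E^G/\rad E^G)=m[G:H]=[K_2:K].$$
But $K_2$ acts on $X$, and hence on $M$, by equivariant endomorphisms. Therefore $E^G/\rad E^G\cong K_2$, and $M$ is indecomposable. \eop

\medskip
\textit{Proof of Theorem \ref{species}.} Choose a complete discrete valuation ring $\sO$ of characteristic zero with residue field $K$, namely $K[[t]]$ or a Cohen ring. Let $\sO_1$ be its unramified extension with residue field $F$; this is Galois with group $G$. By Lemma \ref{char0} there is an indecomposable equivariant module $M$ of dimension vector $\alpha$ over the fraction field of $\sO_1$.

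Choose $\sO_1$-lattices $L_i\subset M_i$ permuted by $G$, and let $L$ be their sum. Multiplying all the arrows by a power of a uniformiser $\pi$ of $\sO$ does not affect indecomposability, so we may assume that the arrows map $L$ into $\pi L$. By Lemma \ref{lattice} there is a lattice $L'$ whose reduction is an indecomposable equivariant $FQ$-module. If $\pi^cL\subset L'\subset\pi^{-c}L$, then paths of length greater than $2c$ act as zero on this reduction. \eop

\section{Isomorphically Invariant Modules}

In this section $\Lambda$ is any finite dimensional $k$-algebra, and $G$ is a finite group acting on $\Lambda$ by algebra automorphisms. The dimension vector of a module over $\Lambda$, or over a scalar extension of $\Lambda$, records its composition multiplicities.

Let $F:=k((s_1))\cdots((s_r))$. This is the field of series in $s_1,\ldots,s_r$ whose support in $\bZ^r$ is well-ordered for the lexicographic order, the exponent of $s_r$ being compared first. Let $v$ be its valuation with values in $\bZ^r$. We say that $G$ acts on $F$ \emph{by substitutions} if each $g$ acts termwise through
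$$s_j\mapsto c_js_j(1+\epsilon_j),\qquad c_j\in k^\times,\quad v(\epsilon_j)>0.$$
Any such substitution is well-defined, by Neumann's lemma on well-ordered sets, and it preserves $v$. For $r=1$ these are just the continuous $k$-automorphisms. We let $G$ act diagonally on $\Lambda\otimes F$.

\begin{Prop}\label{special}
Suppose that $G$ acts faithfully on $F$ by substitutions, and that there is an indecomposable equivariant $\Lambda\otimes F$-module of dimension vector $\alpha$. If $r=1$, or if $\alpha$ is indivisible, then $\Lambda$ has an ii-indecomposable of dimension vector $\alpha$.
\end{Prop}

Set $K:=F^G$. For an indecomposable equivariant module $M$, write $E:=\End_{\Lambda\otimes F}(M)$ and $D:=E^G/\rad E^G$. Then $D$ is a division algebra, and Galois descent gives
\begin{equation}\label{descent}
E=E^G\otimes_KF,\qquad E/\rad E=D\otimes_KF.
\end{equation}
If $r=1$, then $K\cong k((t))$ has dimension at most one, so all its finite extensions have trivial Brauer group (\cite{Ser}, II.3). In this case $D$ is therefore commutative.

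We introduce a second set of variables, putting
$$F_j:=F((u_1))\cdots((u_j))\qquad(0\leq j\leq r).$$
Let $G$ act on $F_r$ in the given way on the coefficients in $F$, and on the $u_j$ by the same substitutions as on the $s_j$. The valuation in the $u_j$ is preserved. Hence for $j=r,\ldots,1$ in turn, $G$ acts on $F_{j-1}[[u_j]]$ and on its residue field $F_{j-1}$. All these actions are faithful, and the action on $F_0=F$ is the original one. Replacing each $s_j$ by $u_j$ gives an equivariant $k$-linear embedding
$$\iota:F\to F_r,\qquad\iota(F)=k((u_1))\cdots((u_r)).$$

\begin{Lem}\label{extend}
Let $M$ be an indecomposable equivariant $\Lambda\otimes F$-module of dimension vector $\alpha$. If $r=1$, or if $\alpha$ is indivisible, then $M':=M\otimes_{F,\iota}F_r$ is an indecomposable equivariant module.
\end{Lem}

\textit{Proof.} Suppose that $r=1$, and regard $K':=F_1^G$ as an extension of $K$ via $\iota$. Every finite extension of $k((u_1))$ is totally ramified, so $k((u_1))$ is algebraically closed in $F((u_1))$. Taking fixed points, $K$ is algebraically closed in $K'$. As $D$ is a finite field extension of $K$, the ring $D\otimes_KK'$ is local. Hence so is $E^G\otimes_KK'$, which is the ring of equivariant endomorphisms of $M'$.

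Suppose instead that $\alpha$ is indivisible. The centre of $D$ is a field, so $\Aut(\bar F/K)$ acts transitively on the isomorphism classes of indecomposable summands of $M\otimes\bar F$. Their dimension vectors therefore form one $G$-orbit, say that of $\beta$. The dimension vector of an equivariant summand of $M'$ is fixed by $G$ and is a sum of translates of $\beta$. Averaging over $G$ shows that it is a rational multiple of $\sigma(\beta)$, and so of $\alpha$. Thus it equals $0$ or $\alpha$. \eop

\medskip
\textit{Proof of Proposition \ref{special}.} Let $d$ be the total dimension corresponding to $\alpha$, and consider the $k$-variety of $\Lambda$-module structures on $k^d$, with its action of $\GL_d$. A $d$-dimensional module $N$ over an extension field of $k$ gives a point of this variety. Let $\sZ(N)$ be the smallest closed $\GL_d$-stable $k$-subvariety containing that point. It does not depend on the choice of basis, and it is irreducible because $\GL_d$ is connected.

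Among the indecomposable equivariant $\Lambda\otimes F$-modules of dimension vector $\alpha$, choose $M$ such that $\sZ:=\sZ(M)$ is minimal. We show that $\GL_d$ has a dense orbit in $\sZ$.

Put $M_r:=M\otimes_{F,\iota}F_r$, which is indecomposable by Lemma \ref{extend}. Since $\Lambda$ is finite dimensional, every equivariant $\Lambda\otimes F_j$-module contains a lattice over $F_{j-1}[[u_j]]$. By Lemma \ref{lattice} we obtain indecomposable equivariant $\Lambda\otimes F_j$-modules $M_j$ for $j=r-1,\ldots,0$, all of dimension vector $\alpha$, such that $M_{j-1}$ is the reduction of a lattice in $M_j$. Then
$$\sZ(M_0)\subset\sZ(M_1)\subset\cdots\subset\sZ(M_r)=\sZ.$$
Now $M_0$ is one of the modules from which $M$ was chosen, so these are all equalities.

If there is no dense orbit, then by Rosenlicht's theorem \cite{Ros} there is a non-constant $\GL_d$-invariant rational function $\phi$ on $\sZ$. Its domain $U$ is open and $\GL_d$-stable, and so contains each $M_j$. A basis of the chosen lattice in $M_j$ gives a point of $\sZ$ with values in $F_{j-1}[[u_j]]$. This lies in $U$ because its reduction does. Hence $\phi(M_j)$ is integral, with residue $\phi(M_{j-1})$. But
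$$\phi(M_r)=\iota(\phi(M))\in k((u_1))\cdots((u_r)).$$
Taking residues $r$ times, we find that $c:=\phi(M_0)$ lies in $k$. Thus $\sZ(M_0)$ is contained in the proper closed stable subset $\{\phi=c\}\cup(\sZ-U)$, a contradiction.

So $\sZ$ has an open orbit, say that of the $\Lambda$-module $Z$, and $M$ lies in this orbit. By the Noether-Deuring Theorem, $M\cong Z\otimes F$ as $\Lambda\otimes F$-modules. Write $Z\cong\bigoplus_lX_l^{m_l}$, with the $X_l$ pairwise non-isomorphic indecomposables. Then $E/\rad E\cong\prod_l\mathbb M(m_l,F)$.

If $e\in E$ is an idempotent with $eM\cong X_l\otimes F$, then $g(e)M=g(eM)\cong{}^gX_l\otimes F$. So $G$ permutes the classes of the $X_l$, in the same way as it permutes the factors of $E/\rad E$. The fixed ring $D$ has no non-trivial idempotents, so this action is transitive and the $m_l$ have a common value $m$. Therefore $Z$ is the sum of $m$ copies of an ii-indecomposable. If $\alpha$ is indivisible, then $m=1$. If $r=1$, then $E/\rad E$ is commutative by (\ref{descent}), and again $m=1$. \eop

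\section{Groups Which Are Cyclic Modulo $p$}

To apply Proposition \ref{special} we need a suitable field. The following is well known (compare \cite{BCPS}), and we include a proof for convenience.

\begin{Lem}\label{galois}
A group $G$ which is cyclic modulo $p$ is the Galois group of an extension of $K=k((t))$. Hence it acts faithfully on $k((s))$ by substitutions.
\end{Lem}

\textit{Proof.} If $G$ has no non-trivial normal $p$-subgroup, then it is cyclic of order invertible in $k$, and we adjoin a root of $t$. Otherwise, let $N$ be a minimal normal subgroup which is an elementary abelian $p$-group. By induction, $G/N$ is the Galois group of some $L=k((s))$ over $K$.

Let $\Omega$ be the absolute Galois group of $K$. Since $H^2(\Omega,N)=0$ (\cite{Ser}, II.3), the map $\Omega\to G/N$ lifts to $G$, and the lifts are parametrised by the $1$-cocycles of $\Omega$ in $N$. By the minimality of $N$, the image of a non-surjective lift meets $N$ trivially. Such a lift factors through $G/N$, so there are only finitely many of them. It is therefore enough to show that $H^1(\Omega,N)$ is infinite.

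Put $\wp(z):=z^p-z$. The Artin-Schreier sequence gives $H^1(\Omega,N)=V/(1\otimes\wp)V$, where $V:=(N\otimes_{\bF_p}L)^{G/N}$ is a non-zero $K$-vector space. Choose $x\in V$ having a coordinate $y=\sum y_ns^n\in L$ with a pole. Choose $n>0$ prime to $p$ such that some $y_{-np^j}$ is non-zero. The additive map
$$L\to k,\qquad z\mapsto\sum_{j\geq0}(z_{-np^j})^{1/p^j}$$
vanishes on $\wp L$ and takes infinitely many values on $ky$. So $kx$ has infinite image in $V/(1\otimes\wp)V$. \eop

\medskip
We now fix $n\geq2$ and set $\Lambda:=kQ/J^n$. Suppose that a finite group $G$ acts on $\Lambda$ by algebra automorphisms, and hence on $\sI$. Label the arrows from $i$ to $j$ as $\rho^1_{ij},\rho^2_{ij},\ldots$, and let $G$ act on the quiver $Q$ by $g(\rho^l_{ij}):=\rho^l_{g(i)g(j)}$. We call this the permutation action. It has the same graph $\Gamma$ as the given action, and the two become isomorphic once $G$ acts faithfully on the scalars.

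\begin{Lem}\label{untwist}
Let $G$ act faithfully and $k$-linearly on a field $F\supset k$. Then $\Lambda\otimes F$, with the diagonal action, is equivariantly isomorphic to $FQ/J^n$, with the semilinear permutation action. The isomorphism preserves dimension vectors.
\end{Lem}

\textit{Proof.} The semisimple quotient of $(\Lambda\otimes F)^G$ is $(F^\sI)^G$, which is separable over $F^G$. By the Wedderburn-Malcev Theorem it lifts to a subalgebra. Extending scalars, we get a complete set of orthogonal idempotents $\varepsilon_i\in\Lambda\otimes F$ which lift those of $F^\sI$ and are permuted by $G$.

Take one pair $(i,j)$ from each orbit of $G$ on $\sI\times\sI$. By Hilbert's Theorem 90 there are elements $x^l_{ij}\in\varepsilon_j(J\otimes F)\varepsilon_i$, fixed by the stabiliser of $(i,j)$, which give a basis of this space modulo $J^2$. Set $x^l_{g(i)g(j)}:=g(x^l_{ij})$. Then $\rho^l_{ij}\mapsto x^l_{ij}$ defines an equivariant surjection $FQ/J^n\to\Lambda\otimes F$, and both sides have the same dimension. \eop

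\begin{Prop}\label{exist}
Let $\alpha\in\Delta(\Gamma)_+$ have height less than $n$. Then $\Lambda$ has an ii-indecomposable of dimension vector $\alpha$ in each of the following cases:
\begin{enumerate}
\item $G$ is cyclic modulo $p$;
\item the commutator subgroup of $G$ is a $p$-group and $\alpha$ is indivisible.
\end{enumerate}
\end{Prop}

\textit{Proof.} In the first case, take $F=k((s))$ as in Lemma \ref{galois}. In the second case the commutator subgroup acts trivially on all simple $kG$-modules, so these are one dimensional. The regular representation then has a basis $s_1,\ldots,s_r$ with $g(s_j)\in k^\times s_j+\sum_{l>j}ks_l$. This gives a faithful action by substitutions on $F=k((s_1))\cdots((s_r))$.

In either case, Theorem \ref{species} provides a nilpotent indecomposable equivariant $FQ$-module of dimension vector $\alpha$ for the permutation action. It is annihilated by $J^n$, since its dimension is less than $n$. By Lemma \ref{untwist} it is an indecomposable equivariant $\Lambda\otimes F$-module, and Proposition \ref{special} applies. \eop

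\medskip
This proves that 1. implies 2. in Theorem \ref{Linear}.

\medskip
\textit{Proof of Theorem \ref{Main}, Part 2.} Choose $n$ greater than the height of $\alpha$. The action induces a homomorphism $G\to\Out(\Lambda)$, whose image $\bar G$ is again cyclic modulo $p$. The orbits on $\sI$, and on the isomorphism classes of $\Lambda$-modules, depend only on $\bar G$. By Proposition \ref{exist} it is therefore enough to find a finite subgroup of $\Aut(\Lambda)$ which is cyclic modulo $p$ and has image $\bar G$.

The preimage of $\bar G$ in $\Aut(\Lambda)$ is a linear algebraic group, whose identity component is the group of inner automorphisms. Any algebraic group over $k$ has a finite subgroup meeting every component (\cite{Bri}, Theorem 1.1). So there is a finite subgroup $G_1$ mapping onto $\bar G$. Let $P$ be a normal $p$-subgroup of $\bar G$ with cyclic quotient, and let $P_1$ be a Sylow $p$-subgroup of its preimage in $G_1$. Then $P_1$ maps onto $P$. By the Frattini argument, some $c\in G_1$ normalises $P_1$ and maps to a generator of $\bar G/P$. The group $P_1\langle c\rangle$ has the required properties. \eop

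\medskip
\textit{Proof of Corollary \ref{Single}.} In view of Proposition \ref{easy}, only existence remains to be shown. Fix the permutation of $\sI$ induced by $\ba$, a root $\alpha\in\Delta(\Gamma)_+$ and an integer $n$ greater than its height. Consider the statement that, for every automorphism of $kQ/J^n$ inducing this permutation, there is an ii-indecomposable of dimension vector $\alpha$. It involves only matrices of bounded size, so it is a first order sentence in the language of fields.

Over $\overline\bF_\ell$ all automorphisms of this algebra have finite order. So the sentence holds there for every prime $\ell$, by Proposition \ref{exist}. By the Lefschetz principle it holds in every algebraically closed field. \eop

\section{Kronecker Quivers and Subspace Quivers}

We first prove the two converse statements. Let $V$ be a vector space of dimension at least $2$, and let $Q$ be the quiver with vertices $1,2$ whose arrows $1\to2$ form a basis of $V$. Then $\GL(V)$ acts on $kQ$, fixing the vertices, and the scalars act by inner automorphisms. So any homomorphism $G\to\PGL(V)$ defines an admissible action, for which $(1,1)$ is an indivisible imaginary root of $\Gamma$.

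As the vertices are fixed, an ii-indecomposable of dimension vector $(1,1)$ must be indecomposable. The isomorphism classes of such indecomposables are the lines in $V^*$. Hence, if $V$ is an irreducible linear or projective representation of $G$, the root $(1,1)$ does not occur.

\medskip
\textit{Proof of Theorem \ref{Main}, Part 3, and completion of Theorem \ref{Linear}.} If all simple $kG$-modules are one dimensional, then the commutator subgroup acts unipotently on the regular representation, and so is a $p$-group. Thus if it is not a $p$-group, we can take $V$ to be a simple module of dimension at least $2$. This action is by automorphisms of $kQ$, so Theorem \ref{Linear} is proved.

There remains the case when the commutator subgroup is a $p$-group but $G$ is not cyclic modulo $p$. The quotient of $G$ by its largest normal $p$-subgroup is then abelian, non-cyclic and of order invertible in $k$. So $G$ maps onto $(\bZ/\ell\bZ)^2$ for a prime $\ell\neq p$. This group has an irreducible projective representation on $k^\ell$, generated by the cyclic shift and the diagonal matrix $\mathrm{diag}(1,\zeta,\ldots,\zeta^{\ell-1})$, where $\zeta$ is a primitive $\ell$-th root of unity. \eop

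\medskip
We finish with some examples in which $G$ permutes the arms of the $n$-subspace quiver, $n\geq4$. The vector $\alpha=(2;1,\ldots,1)$ lies in $F_\Gamma$. An indecomposable of this dimension vector is a configuration of $n$ points on the projective line, at least three of which are distinct.

\textit{The modular case.} Let $n=4$, let $G$ be generated by a $4$-cycle and let $p=2$. In an invariant configuration the four points would be distinct, since a single coincident pair is not preserved. They would then be permuted by an element of order $4$ in $\PGL_2(k)$, and there is no such element. So the invariant indecomposable called $T(2)$ in \cite[\S5]{Hub} has no counterpart here. The ii-indecomposable given by Theorem \ref{Main} is instead the sum of two indecomposables, each one dimensional at the centre and on a pair of opposite arms.

\textit{Groups of quiver automorphisms.} Even for these, some condition on $G$ is needed. Let $n=5$ and $G=S_5$, with $p$ arbitrary. An ii-indecomposable of dimension vector $\alpha$ has at most two summands, as it has dimension $2$ at the centre. If there were two, each would be invariant under $A_5$, and the dimension on each arm would be even. So it is a configuration of five points, which must be distinct because the pattern of coincidences is invariant. A transposition would then give a non-trivial projectivity with three fixed points. Hence $\alpha$ does not occur.

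\textit{Skew group algebras.} Let $n=4$, let $G$ be the Klein four-group acting transitively on the arms and let $p\neq2$. Every configuration $T$ of four distinct points is invariant. The corresponding subgroup of $\PGL_2(k)$ lifts to anticommuting matrices, so $T$ has no $kQ\#G$-module structure, whereas $T\oplus T$ has an indecomposable one. This is the phenomenon mentioned in the introduction.

\textit{The ground field.} Finally, the field cannot be arbitrary. Let $n=4$, let $G$ be generated by a $3$-cycle and work over $\mathbb R$. An ii-indecomposable of dimension vector $\alpha$ is one dimensional on the fixed arm, so it is indecomposable, and as before its four points are distinct. But an element of order $3$ in $\PGL_2(\mathbb R)$ has no real fixed point. Hence $\alpha$ does not occur.

\end{document}
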